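# Short proofs of the Bushnell–Henniart ramification theorems for Carayol representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three principal theorems of Bushnell and Henniart on the Herbrand function Ψ of a totally wild Carayol representation: the functional equation, the bi-Herbrand formula and the Galois structure theorem. The first and third follow from one identity. If ς is the slope, induction from L to F conjugates the function ς − Ψ by the classical Herbrand function of L/F. The second follows from a rank-one matrix computation. There is no restriction on the local field.

## 1. The theorems, and what is new

Let $F$ be a non-Archimedean local field of residual characteristic $p$. Write $W_F$ for its Weil group, $P_F$ for wild inertia, $R_F(x)$ for the upper ramification groups, and $R_F^+(x)$ for the closure of $\bigcup_{y>x}R_F(y)$. The classical Herbrand function of $E/F$ is $\psi_{E/F}$, with inverse $\varphi_{E/F}$. If $E/F$ is inseparable, these are the functions of its maximal separable subextension.

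Call a smooth representation $\sigma$ of $W_F$ *Carayol* if $\sigma|P_F$ is irreducible and $\operatorname{sw}\sigma$ is prime to $\dim\sigma$. Its dimension is a power of $p$, and its slope is $\varsigma_\sigma=\operatorname{sw}\sigma/\dim\sigma$. We include characters for convenience.

The Carayol representations of dimension $>1$ are the "totally wild representations of Carayol type" of [BH19]. The Langlands correspondence matches their restrictions to $P_F$ with a set $\mathcal E^{\rm C}(F)$ of endo-classes $\Theta$, where $\deg\Theta=\dim\sigma$ and $\varsigma_\Theta=\varsigma_\sigma$. Each $\Theta$ has a Herbrand function $\Psi_\Theta$, recalled in §2.2. Its *jumps* are the discontinuities of $\Psi_\Theta'$ in $(0,\varsigma_\Theta)$.

### Simple characters

Let $n=p^r>1$, and let $m\ge1$ be prime to $p$. Let $\alpha\in M=\mathrm M_n(F)$ generate a totally ramified field $E=F[\alpha]$ of degree $n$, with $v_E(\alpha)=-m$. Identify $M$ with $\operatorname{End}_F(E)$ and put
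$$\mathfrak p^j=\{x\in M: x\mathfrak p_E^i\subset\mathfrak p_E^{i+j}\text{ for all }i\},\qquad \mathfrak a=\mathfrak p^0,\qquad U^j=1+\mathfrak p^j\quad(j\ge1).$$
By a *stratum* we always mean a simple stratum $[\mathfrak a,m,0,\alpha]$ of this kind.

Fix a character $\mu_F$ of $F$ that is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$, and put $\mu=\mu_F\circ\operatorname{tr}$. Then $\mu(\mathfrak p)=1$, and the characters of $\mathfrak p^j/\mathfrak p^{j+1}$ are the maps $x\mapsto\mu(zx)$ with $z\in\mathfrak p^{-j}$. Set
$$m'=[m/2]+1,\qquad H^j=U_E^jU^{m'}=1+\mathfrak p_E^j+\mathfrak p^{m'}\quad(1\le j\le m').$$
The set $\mathcal C(\mathfrak a,\alpha)$ consists of the characters $\theta$ of $H^1$ such that $\theta(1+x)=\mu(\alpha x)$ for $x\in\mathfrak p^{m'}$. As $\alpha$ varies, their endo-classes are exactly the elements of $\mathcal E^{\rm C}(F)$ of degree $n$ and slope $m/n$.

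Let $l\ge0$ be the least integer with $\theta(U_E^{l+1})=1$. Following [BH19, 7.1], say that $\theta$ *conforms to* $\alpha$ if
$$\theta(1+y)=\mu(\alpha y)\qquad\text{for all }y\in\mathfrak p_E^{1+[l/2]}.$$

### The theorems of Bushnell and Henniart

The following are Theorems 1, 2 and 3 of [BH19]. In each, $\Theta\in\mathcal E^{\rm C}(F)$ has degree $n$ and slope $\varsigma=m/n$.

**Theorem 1.** *For $0\le x\le\varsigma$,*
$$\varsigma-x=\Psi_\Theta\big(\varsigma-\Psi_\Theta(x)\big).$$
*That is, the graph of $\Psi_\Theta$ over $[0,\varsigma]$ is symmetric in the line $x+y=\varsigma$.*

**Theorem 2.** *There is a stratum $[\mathfrak a,m,0,\alpha]$ such that $\Theta$ is the endo-class of a character $\theta\in\mathcal C(\mathfrak a,\alpha)$ conforming to $\alpha$. For every such stratum, $\Psi_\Theta|[0,\varsigma]$ is the bi-Herbrand function of $(F[\alpha]/F,\varsigma)$. This means that its graph is symmetric in the line $x+y=\varsigma$, and that*
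$$\Psi_\Theta(x)=\tfrac1n\psi_{F[\alpha]/F}(x)\quad\text{whenever}\quad x+\tfrac1n\psi_{F[\alpha]/F}(x)\le\varsigma .$$

**Theorem 3.** *Let $\sigma$ be a Carayol representation corresponding to $\Theta$, and define $c$ by $c+\Psi_\Theta(c)=\varsigma$.*

1. *The restriction $\sigma|R_F^+(c)$ is a sum of characters.*
2. *Let $\xi$ be one of them, $W_L$ its stabilizer in $W_F$, and $\sigma_\xi$ the representation of $W_L$ on the $\xi$-isotypic space. Then $L/F$ is totally ramified of degree dividing $n$, $\sigma=\operatorname{Ind}_{L/F}\sigma_\xi$, and $\Psi_\Theta=\frac1n\psi_{L/F}$ on $[0,c]$.*
3. *If $\Psi_\Theta$ has an odd number of jumps, then $\sigma_\xi$ is Carayol of dimension $n/[L:F]>1$. It is H-singular, that is, its Herbrand function has exactly one jump.*
4. *If $\Psi_\Theta$ has an even number of jumps, then $\sigma_\xi$ is a character and $[L:F]=n$.*

### Previous proofs

The only proofs I know are the original ones in [BH19]. Theorem 1 is proved there in §3, by following the first and last jumps through induction from a specially chosen extension. Theorem 2 occupies §§4–7. It requires commutator calculations, a four-case comparison theorem, and procedures for raising and lowering the different of the parameter field. Theorem 3 occupies §§8–9 and is proved by induction on the number of jumps.

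More recently, Jana and Mondal [JM] computed the largest slope of $\check\sigma\otimes\sigma$ for $p$-adic fields with $p$ odd. In the present setting this is the last jump of $\Psi_\Theta$.

### What is new

We prove Theorems 1–3 in full, using two new ingredients.

* **An exact induction formula** (Theorem A, §3). It holds on the whole interval $[0,\varsigma]$ and for every presentation of $\sigma$ as an induced representation. The relation in [BH19, 3.7] concerns a special extension of degree $p$ and part of the interval. Theorem A gives Theorem 1 at once, and Theorem 3 after a short Clifford theory argument.
* **An explicit conjugation** (Proposition 5.5). For $\gamma\in F$, we conjugate $\alpha+\gamma$ to $\alpha$ plus a rank-one operator. One valuation estimate and Euler's trace formula then give the formula in Theorem 2. The computation has no division into cases and never varies the different.

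We retain several ideas from [BH19]: tame base change, induction in degree $p$ combined with the conductor formula, computing $\Psi_\Theta$ by twisting, and finding a conforming $\alpha$ by successive approximation. We assume no result proved in that paper. Its subsequent applications (Theorems 4A and 4B) are not treated here.

## 2. Background

Besides classical ramification theory and the basic properties of simple characters, we use the conductor formula (§2.2) and the Interpolation Theorem (§2.3). Both are also inputs to [BH19].

### 2.1. Classical ramification

See [S, Chapters IV and VI], and the appendix of [D] for non-Galois extensions.

The functions $\psi$ are transitive in towers. If $T/F$ is tame with ramification index $e$, then $\psi_{T/F}(x)=ex$ and $R_F(x)=R_T(ex)$ for $x>0$. Hence, if $E/F$ is totally ramified of $p$-power degree,
$$\psi_{ET/T}(ex)=e\,\psi_{E/F}(x).\tag{2.1}$$

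Let $L/F$ be separable and totally ramified, and write $\psi=\psi_{L/F}$. For $x>0$,
$$R_F(x)\cap W_L=R_L(\psi(x)),\qquad \psi'(x)=[W_F:W_LR_F(x)],\tag{2.2}$$
the second formula holding away from the jumps of $\psi$. There is an integer $w_{L/F}$ such that
$$\operatorname{sw}(\operatorname{Ind}_{L/F}\tau)=\operatorname{sw}\tau+w_{L/F}\dim\tau.\tag{2.3}$$
If $L/F$ is cyclic of degree $p$ with ramification break $a$, then $w_{L/F}=(p-1)a$ and $\psi(x)=\max\{x,\,px-(p-1)a\}$.

Now let $E/F$ be totally ramified of degree $n$. Let $\varpi=\varpi_1,\dots,\varpi_n$ be the conjugates of a uniformizer, counted with multiplicity. Extend $v_E$ to an algebraic closure. Then
$$n\,\varphi_{E/F}(x)=\sum_{j=1}^n\min\{x,\ v_E(\varpi_j/\varpi-1)\}.\tag{2.4}$$
If $\chi$ is a character of $F^\times$ and $k=\operatorname{sw}\chi\ge1$ is not a jump of $\psi_{E/F}$, then
$$\operatorname{sw}(\chi\circ \mathrm N_{E/F})=\psi_{E/F}(k).\tag{2.5}$$
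For separable $E/F$, (2.5) follows from (2.2), because $R_F(k)=(R_F(k)\cap W_E)R_F(k+\delta)$ for small $\delta>0$.

Both (2.4) and (2.5) hold for inseparable extensions too. If $E_0/F$ is the maximal separable subextension, then $\mathrm N_{E/E_0}(y)=y^{[E:E_0]}$ is an isomorphism of valued fields $E\to E_0$. This reduces both formulas to the case of $E_0/F$.

### 2.2. The Herbrand function

For a Carayol representation $\sigma$ of dimension $n$ and slope $\varsigma$, put
$$d_\sigma(y)=\dim\operatorname{End}_{R_F(y)}(\sigma),\qquad \Psi_\sigma(x)=\frac1n\int_0^xd_\sigma(y)\,dy\quad(0\le x\le\varsigma).$$
The function $\Psi_\sigma$ is continuous, piecewise linear, strictly increasing and convex.

The conductor formula [BHK, Theorem 6.5], transported by the Langlands correspondence (see [BH17, 4.1]), gives
$$\operatorname{sw}(\check\sigma\otimes\sigma)=(n-1)\operatorname{sw}\sigma .$$
The left side equals $\int_0^\varsigma(n^2-d_\sigma(y))\,dy$. So the formula says precisely that
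$$\Psi_\sigma(\varsigma)=\varsigma.\tag{2.6}$$

Suppose that $\sigma$ corresponds to $\Theta\in\mathcal E^{\rm C}(F)$. By definition $\Psi_\Theta=\Phi_\Theta^{-1}\circ\Sigma_\sigma$, where, by [BH17, (3.1.2), (4.4.1)],
$$\Sigma_\sigma(x)=\frac1{n^2}\Big(\operatorname{sw}(\check\sigma\otimes\sigma)+\int_0^xd_\sigma(y)\,dy\Big),\qquad \Phi_\Theta(x)=\frac{(n-1)\varsigma+x}{n}\quad(0\le x\le\varsigma).$$
Therefore $\Psi_\Theta=\Psi_\sigma$ on $[0,\varsigma]$.

### 2.3. Endo-classes

This subsection is used only for Theorem 2. Let $\theta\in\mathcal C(\mathfrak a,\alpha)$ have endo-class $\Theta$. Conjugates of $\theta$ have the same endo-class. For a character $\chi$ of $F^\times$, the endo-class of $\chi\theta=(\chi\circ\det)\theta$ is denoted $\chi\Theta$.

**Distance.** Let $\mathbb A$ be the ultrametric on endo-classes of [BH17, 5.1]. Let $\theta'\in\mathcal C(\mathfrak a,\alpha)$ have endo-class $\Theta'$, and let $1\le t<m'$. Then
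$$\theta,\theta'\text{ agree on }H^{t+1}\text{ but not on }H^t\quad\Longrightarrow\quad\mathbb A(\Theta,\Theta')=t/n.\tag{2.7}$$
Indeed, $n\mathbb A(\Theta,\Theta')$ is the least $j$ such that the two restrictions to $H^{j+1}$ intertwine in $\mathrm{GL}_n(F)$. An element that intertwines them also intertwines their common restriction to $U^{m'}$. It therefore lies in $E^\times U^{[(m+1)/2]}$, which normalizes $H^{j+1}$ and $\theta$ [BK, (3.3.1), (3.3.2)]. So the restrictions intertwine only when they are equal.

**Tame lifting** [BH96]. Let $K/F$ be finite and tame, with ramification index $e$, and use the additive character $\mu_K=\mu_F\circ\operatorname{Tr}_{K/F}$. The element $\alpha$ defines a stratum $[\mathfrak a^K,em,0,\alpha]$ in $\mathrm M_n(K)$. The unique lift $\Theta^K$ of $\Theta$ is the endo-class of the character $\theta^K\in\mathcal C(\mathfrak a^K,\alpha)$ determined by
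$$\theta^K|U^1_{EK}=\theta\circ \mathrm N_{EK/E}.\tag{2.8}$$

**Interpolation Theorem** [BH17, 7.5]. There is a finite set $S\subset\mathbb R$, depending only on $\Theta$, with the following property. For every such $K/F$ and every character $\chi$ of $K^\times$ with $k=\operatorname{sw}\chi\ge1$ and $k/e\notin S$,
$$\mathbb A_K(\Theta^K,\chi\Theta^K)=e\,\Psi_\Theta(k/e).\tag{2.9}$$

## 3. The induction formula and Theorem 1

For a Carayol representation $\sigma$, define
$$\iota_\sigma(x)=\varsigma_\sigma-\Psi_\sigma(x).$$
By (2.6), this is a decreasing homeomorphism of $[0,\varsigma_\sigma]$ onto itself. Theorem 1 says that $\iota_\sigma$ is an involution. For a character $\chi$ this is clear, since $\iota_\chi(x)=\varsigma_\chi-x$.

**Theorem A.** *Let $\sigma=\operatorname{Ind}_{L/F}\tau$ be Carayol, where $L/F$ is finite and separable. Then $L/F$ is totally ramified of $p$-power degree, $\tau$ is Carayol, $\varsigma_\tau=\psi_{L/F}(\varsigma_\sigma)$, and*
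$$\iota_\sigma=\psi_{L/F}^{-1}\circ\iota_\tau\circ\psi_{L/F}\qquad\text{on }[0,\varsigma_\sigma].$$

*Proof.* Since $\sigma|P_F$ is irreducible, Mackey's formula shows that $W_F=W_LP_F$ and that $\tau|P_L$ is irreducible. So $L/F$ is totally ramified of $p$-power degree. By (2.3), $\operatorname{sw}\tau\equiv\operatorname{sw}\sigma \pmod{\dim\tau}$, so $\tau$ is Carayol.

*Reduction to $p$-groups.* An unramified twist changes none of our functions. So we may assume that $\sigma$ factors through a finite group $\operatorname{Gal}(F'/F)$, and then $L\subset F'$. Let $T/F$ be the maximal tame subextension of $F'/F$, with ramification index $e$. The representation $\sigma_T=\sigma|W_T$ is Carayol of slope $e\varsigma_\sigma$, it is induced from $\tau|W_{LT}$, and
$$\iota_{\sigma_T}(ex)=e\,\iota_\sigma(x).$$
The functions $\iota_\tau$ and $\psi_{L/F}$ rescale in the same way. We may therefore assume that $\sigma$ factors through a finite $p$-group.

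Now $L/F$ is a tower of cyclic extensions of degree $p$. The assertions are transitive in towers, so it suffices to treat one such extension.

*The cyclic case.* Let $L/F$ be cyclic of degree $p$, with group $\Gamma$ and break $a$. Write $\psi=\psi_{L/F}$. Since $\ker\sigma\subset W_L$, we have $\varsigma_\sigma\ge a$. Hence (2.3) gives
$$\varsigma_\tau=p\varsigma_\sigma-(p-1)a=\psi(\varsigma_\sigma).$$

For $y>0$, put
$$\Gamma(y)=\{g\in\Gamma:\ \tau^g|R_L(y)\cong\tau|R_L(y)\}.$$
This is a subgroup of $\Gamma$ that increases with $y$. If $g\notin\Gamma(y)$, the two restrictions are disjoint. Indeed, they have the same dimension, and by Clifford's theorem each is a multiple of the sum of one $W_L$-orbit of irreducibles.

Take $R_F(x)$-invariants in
$$\check\sigma\otimes\sigma=\bigoplus_{g\in\Gamma}\operatorname{Ind}_{L/F}(\check\tau\otimes\tau^g).$$
By Mackey's formula and (2.2), for $x\ne a$,
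$$d_\sigma(x)=\psi'(x)\,|\Gamma(\psi(x))|\,d_\tau(\psi(x)).$$
Dividing by $\dim\sigma=p\dim\tau$, we obtain, for all but finitely many $x\in(0,\varsigma_\sigma)$,
$$\iota_\sigma'(x)=\frac{|\Gamma(\psi(x))|}{p}\,(\iota_\tau\circ\psi)'(x).\tag{3.1}$$

Consider the increasing homeomorphism
$$\eta=\iota_\sigma\circ(\iota_\tau\circ\psi)^{-1}:[0,\varsigma_\tau]\longrightarrow[0,\varsigma_\sigma].$$
The factor $|\Gamma(\psi(x))|/p$ in (3.1) is $1/p$ or $1$ and increases with $x$, whereas $\iota_\tau\circ\psi$ decreases. So there is $a'\in[0,\varsigma_\tau]$ such that $\eta$ has slope $1$ before $a'$ and slope $1/p$ after $a'$.

The homeomorphism $\psi^{-1}:[0,\varsigma_\tau]\to[0,\varsigma_\sigma]$ has the same description, with $a$ in place of $a'$. Comparing endpoints gives
$$a'+(\varsigma_\tau-a')/p=\varsigma_\sigma=a+(\varsigma_\tau-a)/p.$$
Thus $a'=a$ and $\eta=\psi^{-1}$, as required. ∎

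**Proof of Theorem 1.** By the reduction above, we may assume that $\sigma$ factors through a finite $p$-group. Such groups are monomial, so $\sigma=\operatorname{Ind}_{L/F}\chi$ for a character $\chi$. By Theorem A, $\iota_\sigma$ is conjugate to the involution $\iota_\chi$, and so is an involution. ∎

In particular, every monomial Carayol representation $\sigma=\operatorname{Ind}_{L/F}\chi$ satisfies the closed formula
$$\Psi_\sigma(x)=\varsigma_\sigma-\varphi_{L/F}\big(\operatorname{sw}\chi-\psi_{L/F}(x)\big),\qquad 0\le x\le\varsigma_\sigma .$$

## 4. Proof of Theorem 3

Let $\sigma$ be any Carayol representation of positive slope, and let $c=c_\sigma$ be the fixed point of $\iota_\sigma$. Differentiating $\iota_\sigma\circ\iota_\sigma=\mathrm{id}$ gives the following relation between right and left derivatives:
$$\Psi'_{\sigma,+}(x)\,\Psi'_{\sigma,-}(\iota_\sigma(x))=1.\tag{4.1}$$
So $\iota_\sigma$ permutes the jumps, and their number is odd exactly when $c$ is a jump. By (4.1) and convexity,
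$$\frac{\dim\operatorname{End}_{R_F^+(c)}(\sigma)}{\dim\sigma}=\Psi'_{\sigma,+}(c)\ge1,\tag{4.2}$$
with equality exactly when the number of jumps is even.

If $\sigma=\operatorname{Ind}_{L/F}\tau$ and $R_F^+(c)\subset W_L$, then Theorem A and (2.2) give
$$c_\tau=\psi_{L/F}(c),\qquad R_L^+(c_\tau)=R_F^+(c).\tag{4.3}$$

**Part (1).** Unramified twisting and tame base change do not alter $\sigma|R_F^+(c)$. So assume that $\sigma$ factors through a finite $p$-group $G$, and let $N$ be the image of $R_F^+(c)$.

We use a standard argument (compare [I, Theorem 6.22]). Write $\sigma=\operatorname{Ind}_B^G\tau$ with $B\supset N$ and $B$ minimal. By Clifford theory, $\tau$ is isotypic on every normal subgroup of $B$ containing $N$. Join $B$ to $N$ by a chain of such subgroups with successive indices $p$. The restriction of an irreducible representation to a normal subgroup of index $p$ is either irreducible or a sum of $p$ inequivalent irreducibles. Descending the chain, we conclude that $\tau|N$ is irreducible.

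By (4.3), inequality (4.2) for $\tau$ now reads $1/\dim\tau\ge1$. So $\tau$ is a character, and $\sigma|N$ is a sum of conjugates of $\tau|N$.

**Part (2).** Return to the original base field, and put $\tau=\sigma_\xi$, $q=\dim\tau$ and $\psi=\psi_{L/F}$. Clifford theory gives $\sigma=\operatorname{Ind}_{L/F}\tau$. By Theorem A, $\tau$ is Carayol and $L/F$ is totally ramified of degree $n/q$.

The group $R_L^+(c_\tau)=R_F^+(c)$ acts on $\tau$ by scalars. So $\Psi_\tau$ has slope $q$ on $(c_\tau,\varsigma_\tau)$. By (4.1), it has slope $1/q$ on $(0,c_\tau)$.

Since $R_F^+(c)\subset W_L$, the function $\psi$ has slope $n/q$ on $(c,\infty)$. For $x\le c$ we have $\iota_\sigma(x)\ge c$, so Theorem A gives
$$\frac nq\,\Psi_\sigma(x)=\psi(\varsigma_\sigma)-\psi(\iota_\sigma(x))=\varsigma_\tau-\iota_\tau(\psi(x))=\Psi_\tau(\psi(x))=\frac{\psi(x)}q .$$
This proves (2).

**Parts (3) and (4).** The restriction $\sigma|R_F^+(c)$ consists of $n/q$ distinct characters, each with multiplicity $q$. The left side of (4.2) is therefore $q$. So the number of jumps is even exactly when $q=1$. If $q>1$, the slopes found above show that $\Psi_\tau$ has exactly one jump. ∎

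## 5. Proof of Theorem 2

Fix a stratum $[\mathfrak a,m,0,\alpha]$ and a character $\theta\in\mathcal C(\mathfrak a,\alpha)$ of endo-class $\Theta$. Write $E=F[\alpha]$ and $v=v_E$. The letter $Q$ always denotes a polynomial over $F$ of degree $<n$.

### 5.1. Perturbing α

The valuations of $1,\alpha,\dots,\alpha^{n-1}$ are distinct modulo $n$. Hence
$$v\Big(\sum_{i<n}a_i\alpha^i\Big)=\min_i v(a_i\alpha^i)\qquad(a_i\in F).\tag{5.1}$$

**Lemma 5.1.**

(a) *If $\beta\in\alpha U^j$ with $j\ge1$, then $Q(\beta)\in Q(\alpha)U^j$ for all $Q$. Consequently $[\mathfrak a,m,0,\beta]$ is a stratum, and $Q(\alpha)\mapsto Q(\beta)$ is a valuation-preserving bijection $E\to F[\beta]$.*

(b) *If $\beta-\alpha\in\mathfrak p^{-t}$ with $1\le t\le m/2$, then $\alpha$ and $\beta$ define the same groups $H^j$, and $\mathcal C(\mathfrak a,\beta)=\mathcal C(\mathfrak a,\alpha)$. Moreover, $Q(\beta)-Q(\alpha)\in\mathfrak p^m$ whenever $Q(\alpha)\in\mathfrak p_E^t$.*

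*Proof.* (a) We have $\beta^i\in\alpha^iU^j$, so the first claim follows from (5.1). For $Q\neq0$, the element $Q(\beta)$ is thus invertible and shifts the lattice chain $(\mathfrak p_E^i)$ by $v(Q(\alpha))$. So $F[\beta]$ is a field of degree $n$, and this shift is a valuation on it that extends $nv_F$ and has value group $\mathbb Z$. The other claims follow.

(b) By (a) with $j=m-t$, if $Q(\alpha)\in\mathfrak p_E^i$ then $Q(\beta)-Q(\alpha)\in\mathfrak p^{i+m-t}$. This lattice lies in $\mathfrak p^{m'}$ for $i\ge1$, and in $\mathfrak p^m$ for $i\ge t$. Finally, $\mu(\beta x)=\mu(\alpha x)$ for $x\in\mathfrak p^{m'}$. ∎

For $1+x\in H^1$, define
$$D_\alpha(x)=\theta(1+x)\,\mu(-\alpha x).$$
Let $\delta\in\mathfrak p^m$, and write $1+x+\delta=(1+x)(1+\delta')$ with $\delta'=(1+x)^{-1}\delta$. Then $\delta'\in\mathfrak p^m\subset\mathfrak p^{m'}$ and $\alpha(\delta'-\delta)\in\mathfrak p$. So $\theta(1+\delta')=\mu(\alpha\delta')=\mu(\alpha\delta)$, and
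$$D_\alpha(x+\delta)=D_\alpha(x)\qquad(\delta\in\mathfrak p^m).\tag{5.2}$$

**Lemma 5.2.** *Given $\theta$, the element $\alpha$ can be chosen so that $\theta$ conforms to it.*

*Proof.* Let $\nu\ge0$ be the least integer such that $D_\alpha=1$ on $\mathfrak p_E^{\nu+1}$. Then $\nu\le m/2$. Among the $\alpha$ with $\theta\in\mathcal C(\mathfrak a,\alpha)$, choose one minimizing $\nu$. We must show that $\nu\le[l/2]$.

Suppose instead that $2\nu>l$. Then $\theta$ is trivial on $U_E^{2\nu}$, so $D_\alpha$ defines an additive character of $\mathfrak p_E^\nu/\mathfrak p_E^{\nu+1}$. Extending it to $\mathfrak p^\nu/\mathfrak p^{\nu+1}$, we find $z\in\mathfrak p^{-\nu}$ with $D_\alpha(y)=\mu(zy)$ for $y\in\mathfrak p_E^\nu$.

Put $\beta=\alpha+z$. By Lemma 5.1, $\theta\in\mathcal C(\mathfrak a,\beta)$, and each $x\in\mathfrak p_{F[\beta]}^\nu$ is congruent modulo $\mathfrak p^m$ to some $y\in\mathfrak p_E^\nu$. By (5.2),
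$$D_\beta(x)=D_\alpha(x)\mu(-zx)=D_\alpha(y)\mu(-zy)=1.$$
This contradicts the minimality of $\nu$. ∎

### 5.2. The ramification polynomial

Let $f$ be the minimal polynomial of $\alpha$ over $F$, with roots $\alpha_1,\dots,\alpha_n$ counted with multiplicity. Define $b_i\in E$ by
$$\alpha^{-n}f(\alpha+\alpha X)=\prod_{j=1}^n\big(X-(\alpha_j/\alpha-1)\big)=\sum_{i=1}^nb_iX^i .$$
Let $\varepsilon\in M=\operatorname{End}_F(E)$ be the rank-one projector that fixes $\alpha^{n-1}$ and kills $1,\alpha,\dots,\alpha^{n-2}$. By (5.1), $\varepsilon\in\mathfrak a$.

**Lemma 5.3.** *We have*
$$v(b_i)+it\ge n\,\varphi_{E/F}(t)\qquad(t\ge0,\ 1\le i\le n),\tag{5.3}$$
$$\operatorname{tr}(y)=\operatorname{tr}(b_1\varepsilon y)\qquad(y\in E).\tag{5.4}$$

*Proof.* Write $\alpha=\varpi^{-m}\omega$, with $\omega$ a unit of $\mathfrak o_E=\mathfrak o_F[\varpi]$. Index the conjugates of $\alpha$, $\varpi$ and $\omega$ compatibly. Each $\varpi_j/\varpi$ is a principal unit, because $n$ is a power of $p$. Also
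$$v(\omega_j/\omega-1)\ge v(\varpi_j-\varpi)=1+v(\varpi_j/\varpi-1).$$
Since $p\nmid m$, it follows that $v(\alpha_j/\alpha-1)=v(\varpi_j/\varpi-1)$.

Up to sign, $b_i$ is a sum of products of $n-i$ of the elements $\alpha_j/\alpha-1$. Hence
$$v(b_i)+it\ge\sum_j\min\{t,\ v(\alpha_j/\alpha-1)\},$$
and (2.4) gives (5.3).

The right side of (5.4) is the coefficient of $\alpha^{n-1}$ in $yb_1\alpha^{n-1}=yf'(\alpha)$. By Euler's formula [S, III §6], this is $\operatorname{Tr}_{E/F}(y)$. If $E/F$ is inseparable, both sides are zero. ∎

Put $w=v(b_1)\in\mathbb Z\cup\{\infty\}$ and
$$\mathfrak j=\{y\in\mathfrak p_E:\ v(y)\ge m-w\}.$$
By (5.4),
$$\mu(\alpha y)=1\qquad\text{if }y\in E\text{ and }v(y)>m-w.\tag{5.5}$$
We need only the following consequence of conformity:
$$\theta(1+y)=\mu(\alpha y)\qquad\text{for all }y\in\mathfrak j.\tag{$*$}$$

**Lemma 5.4.** *If $\theta$ conforms to $\alpha$, then $(*)$ holds. If $(*)$ holds for $\theta$, then it holds for every tame lift $\theta^K$.*

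*Proof.* The first claim is immediate if $l=0$. If $l\ge1$, conformity shows that $y\mapsto\mu(\alpha y)$ is nontrivial on $\mathfrak p_E^l$. By (5.5), $m-w\ge l\ge1+[l/2]$, and $(*)$ follows.

Passing to $K$ leaves $f$ and $b_1$ unchanged, and multiplies $m$ and $w$ by $e$. If $m\le w$, then by (5.5) condition $(*)$ says that $\theta$ is trivial on $U_E^1$. This property is preserved by (2.8).

If $m>w$, the ideal to consider over $K$ is $\mathfrak j\mathfrak o_{EK}$. For $y$ in this ideal, $\mathrm N_{EK/E}(1+y)\equiv1+\operatorname{Tr}_{EK/E}\,y\pmod{\mathfrak j^2}$. So $(*)$ and (5.5) give
$$\theta^K(1+y)=\mu(\alpha\operatorname{Tr}_{EK/E}\,y)=\mu_K(\operatorname{Tr}_{EK/K}(\alpha y)).\qquad∎$$

Assume $(*)$. For $y\in\mathfrak p_E$ and $\delta\in\mathfrak j$, (5.5) gives $\theta(1+(1+y)^{-1}\delta)=\mu(\alpha\delta)$. As in (5.2), it follows that
$$D_\alpha(y+\delta)=D_\alpha(y)\qquad(y\in\mathfrak p_E,\ \delta\in\mathfrak j).\tag{5.6}$$

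### 5.3. The distance to a twist

**Proposition 5.5.** *Assume $(*)$. Let $\chi$ be a character of $F^\times$ such that $k=\operatorname{sw}\chi\ge1$ is not a jump of $\psi_{E/F}$. Put $t=\psi_{E/F}(k)$, and suppose that $nk+t<m$. Then*
$$\mathbb A(\Theta,\chi\Theta)=t/n.$$

*Proof.* By (2.5), $t$ is a positive integer. Put $h=m-nk$, so that $h>t$. Since $t\le nk$, we also have $t<m/2$.

*Step 1: the twist.* Choose $\gamma\in F$ with $v_F(\gamma)=-k$ such that $\chi(1+a)=\mu_F(\gamma a)$ whenever $v_F(a)>k/2$. The eigenvalues of any $x\in\mathfrak p^{m'}$ have $F$-valuation at least $m'/n>k/2$. Therefore $v_F(\operatorname{tr}x)>k/2$ and $\det(1+x)\equiv1+\operatorname{tr}x\pmod{\mathfrak p_F^{k+1}}$. So $\chi(\det(1+x))=\mu(\gamma x)$, and
$$\chi\theta\in\mathcal C(\mathfrak a,\alpha+\gamma),\qquad\text{with }\alpha+\gamma\in\alpha U_E^h.$$

*Step 2: the conjugation.* Define $u\in\operatorname{End}_F(E)$ by
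$$u:Q(\alpha)\longmapsto Q(\alpha+\gamma).$$
By Lemma 5.1(a), $u\in U^1$. Put $\beta=u^{-1}(\alpha+\gamma)u$ and $z=\beta-\alpha$.

The operator $\beta$ sends $\alpha^i$ to $\alpha^{i+1}$ for $0\le i<n-1$. It sends $\alpha^{n-1}$ to $\alpha^n-f(\alpha-\gamma)$, as one sees by taking $Q(X)=X^n-f(X-\gamma)$. Hence
$$z=-\alpha^{1-n}f(\alpha-\gamma)\,\varepsilon=-\sum_{i=1}^n\alpha\, b_i\,(-\gamma/\alpha)^i\,\varepsilon .$$
By (5.3), $v(b_i)\ge nk-it$. So the coefficient of $\varepsilon$ in the $i$-th term has valuation at least
$$-m+(nk-it)+ih=-t+(i-1)(h-t).$$
Since $h>t$, we conclude that
$$z\in\mathfrak p^{-t},\qquad z\equiv\gamma b_1\varepsilon\pmod{\mathfrak p^{1-t}}.\tag{5.7}$$

Define $\theta'(g)=(\chi\theta)(ugu^{-1})$. This character has endo-class $\chi\Theta$. It lies in $\mathcal C(\mathfrak a,\beta)$, which equals $\mathcal C(\mathfrak a,\alpha)$ by Lemma 5.1(b).

*Step 3: the comparison.* Let $y\in\mathfrak p_E^t$ and put $x=u^{-1}yu$. We claim that
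$$\theta(1+x)=\theta(1+y).\tag{5.8}$$

Write $y=Q(\alpha+\gamma)$, so that $x=Q(\beta)$. By Lemma 5.1,
$$x-Q(\alpha)\in\mathfrak p^m,\qquad y-Q(\alpha)\in\mathfrak p_E^{t+h}.$$
Inequality (5.3) with $i=1$ says that $t+h\ge m-w$, so $\mathfrak p_E^{t+h}\subset\mathfrak j$. Thus (5.2) and (5.6) give
$$D_\alpha(x)=D_\alpha(Q(\alpha))=D_\alpha(y).$$

Next, $x\equiv y\pmod{\mathfrak p^{t+1}}$, because $u\in U^1$. So (5.7) and (5.4) give
$$\mu(zx)=\mu(\gamma b_1\varepsilon y)=\mu(\gamma y).$$
Since $\beta x$ is conjugate to $(\alpha+\gamma)y$, we obtain
$$\mu(\alpha x)=\mu(\beta x)\,\mu(-zx)=\mu((\alpha+\gamma)y)\,\mu(-\gamma y)=\mu(\alpha y).$$
Together with $D_\alpha(x)=D_\alpha(y)$, this proves (5.8).

By (5.8) and the definition of $\theta'$,
$$(\theta'/\theta)(1+u^{-1}yu)=\chi\big(\mathrm N_{E/F}(1+y)\big)\qquad(y\in\mathfrak p_E^t).$$
The character $\theta'/\theta$ is trivial on $U^{m'}$, and $H^j=(u^{-1}U_E^ju)\,U^{m'}$ by Lemma 5.1(b). By (2.5), $\chi\circ \mathrm N_{E/F}$ has Swan exponent $t$. So $\theta'/\theta$ is trivial on $H^{t+1}$ but not on $H^t$. The proposition follows from (2.7). ∎

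### 5.4. Conclusion

The existence assertion of Theorem 2 is Lemma 5.2. Now suppose that $\theta$ conforms to $\alpha$. Define $c$ by $nc+\psi_{E/F}(c)=m$.

Consider the numbers $s=k/e\in(0,c)$, where $k$ and $e$ are positive integers with $p\nmid e$, such that $s\notin S$ and $s$ is not a jump of $\psi_{E/F}$. They are dense in $[0,c]$.

For such an $s$, choose $K/F$ totally ramified of degree $e$, and a character $\chi$ of $K^\times$ with $\operatorname{sw}\chi=k$. By (2.1), $k$ is not a jump of $\psi_{EK/K}$, and
$$nk+\psi_{EK/K}(k)=e\big(ns+\psi_{E/F}(s)\big)<em.$$
By Lemma 5.4, Proposition 5.5 applies to $\theta^K$ and $\chi$. Together with (2.9), it gives
$$\Psi_\Theta(s)=\frac1e\,\mathbb A_K(\Theta^K,\chi\Theta^K)=\frac{\psi_{EK/K}(k)}{en}=\frac{\psi_{E/F}(s)}n .$$
By continuity, $\Psi_\Theta=\frac1n\psi_{E/F}$ on $[0,c]$. Theorem 1 supplies the symmetry, so $\Psi_\Theta$ is the bi-Herbrand function on all of $[0,\varsigma]$. ∎
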